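# Classification of the isochronous hybrid Liénard oscillators generated by the extended commutative factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended commutative factorization produces non-autonomous mixed Liénard equations that depend on a factorization function $\phi(x)$, a deformation parameter $A_1$ and a free term $\alpha(t)$. One-parameter families of periodic solutions were known for monomial $\phi$ and one special $\alpha(t)$. We leave all three ingredients free. For $\phi\not\equiv0$, an open set of solutions with a common period can occur exactly when $A_1=1-1/n$ or $A_1=1+\ell/(2j)$, with $n,\ell,j$ odd positive integers. For polynomial $\phi$ we find all such oscillators with two sign changes per period. They form four families, three of which contain an arbitrary function of time. For the special free term of de la Cruz et al. and any analytic $\phi$, isochronism holds if and only if $\phi$ is odd and $A_1\in\{0,3/2,5/2,\dots\}$. The general solution of that equation depends on $A_1$, and even powers $\phi=kx^q$ have periodic waveforms precisely when $A_1=1$.

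---

Oscillators whose period is independent of the initial data are a classical subject [1]. Sabatini characterized them among Liénard equations with odd analytic coefficients [2]. The best known example is the cubic modified Emden oscillator of Chandrasekar, Senthilvelan and Lakshmanan [3]. It and its higher-power relatives are linearized by a nonlocal transformation [4], and the odd powers were studied by Iacono and Russo [5]. Commutative factorization yields the same waveforms [6], and de la Cruz and Rosu showed that it is equivalent to the nonlocal method [7]. Recently de la Cruz, Rosu, González and Cornejo-Pérez deformed the factorization into a non-autonomous equation with a quadratic velocity term [8]. González then treated the deformation with constant coefficients and obtained isochronous oscillators for odd monomials when $1/(1-A_1)$ is an odd positive integer [9].

The deformed factorization of [8] is

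$$
\Big(D_t+\phi+\frac{i}{\widetilde C}\Big)\Phi=\alpha(t)\,x+\frac{2iA_1}{\widetilde C}\,\Phi+A_1\frac{\Phi^2}{x},
\qquad \Phi=\Big(D_t+\phi-\frac{i}{\widetilde C}\Big)x. \tag{1}
$$

We put

$$
\Theta=\frac{t+\delta}{\widetilde C},\qquad \psi=\widetilde C\phi,\qquad m=A_1-1,\qquad Q=1-A_1-\widetilde C^{2}\alpha,
$$

and denote $d/d\Theta$ by a prime. After multiplication by $x$, Eq. (1) becomes

$$
xx''-(1+m)x'^2+\big(x\psi_x-2m\psi\big)xx'+\big[Q(\Theta)-m\psi^2\big]x^2=0. \tag{2}
$$

The free term chosen in [8] corresponds to

$$
Q=1+A_1\tan^2\Theta. \tag{3}
$$

For (3) and monomial $\psi$, Ref. [8] gives closed-form waveforms that are independent of $A_1$, and it leaves other factorization functions open. Those waveforms are called the general solution there. However, $\delta$ is fixed by the equation, so they contain only one integration constant and cover only a curve of initial data.

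In this paper we determine when an open set of initial data gives periodic motion, with neither $\psi$ nor $Q$ prescribed. Section 2 contains the classification. Section 3 solves the case (3) for arbitrary $\psi$ and then for the modified Emden oscillators. Section 4 discusses the results, and the Appendix proves a large-amplitude lemma used in Section 2.

## 2. THE EXTENDED FACTORIZATION WITH AN ARBITRARY FREE TERM

Throughout, $\psi$ is real analytic on $\mathbb R$, and $Q$ is locally a quotient of real-analytic functions on $\mathbb R$. A *waveform* is a solution $x\not\equiv0$ of (2) that is real analytic on the whole line. This fixes how solutions pass through $x=0$ and through the poles of $Q$. The regular solutions in [3–9] are of this kind.

We call (2) *isochronous with period $T$* if, at some time that is not a pole of $Q$, the initial data $(x,x')$ of its $T$-periodic waveforms contain a non-empty open set. We call it *simply isochronous* if this set can be chosen so that the waveforms change sign exactly twice per period, as a cosine does. In this section the initial time is shifted to $\Theta=0$.

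**Theorem 1.** *For a given $A_1$, there exist $Q$ and $\psi\not\equiv0$ that make (2) isochronous if and only if*

$$
A_1=1-\frac1n\qquad\text{or}\qquad A_1=1+\frac{\ell}{2j},\qquad n,\ell,j\ \text{odd positive integers}. \tag{4}
$$

A *profile* is a real-analytic $T$-periodic function that changes sign exactly twice per period. For a profile $h$ we write

$$
Q_h=m\,(h'/h)^2-(h'/h)'.
$$

**Theorem 2.** *Let $\psi\not\equiv0$ be a polynomial. Equation (2) is simply isochronous with period $T$ if and only if one of the following holds, where $n,\ell,j,q$ are odd positive integers.*

* **(I)** *$A_1=1-1/n$, $\psi$ is odd, and $Q=n(2\pi/T)^2$.*
* **(II)** *$A_1=1-1/n$, $\psi=kx^q$, $Q$ has no poles, and every non-zero solution of $ny''+Qy=0$ is a profile with $\int_0^Ty^{nq}\,d\Theta=0$.*
* **(III)** *$A_1=1+\ell/(2j)$, $\psi$ is odd, and $Q=Q_h$ with $h=\eta^j$, where $\eta$ is a profile that is odd about some point.*
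* **(IV)** *$A_1=1+q/2$, $\psi=kx^q$, and $Q=Q_h$, where $h$ is a profile with $\int_0^Th^q\,d\Theta=0$.*

*For $A_1\ge1$ the same statement holds for every analytic $\psi\not\equiv0$.*

Family (I) contains Sabatini's oscillators ($n=1$) and those of [9]. The choice (3) is $Q_h$ with $h=\cos\Theta$.

### 2.1 Riccati reduction

With $w=x'/x+\psi(x)$, Eq. (2) divided by $x^2$ reads

$$
w'=mw^2-Q. \tag{5}
$$

A waveform of (2) with $\psi$ replaced by $0$ will be called a *carrier*. Given a waveform $x$ and a constant $R\ne0$, set

$$
r=R\exp\Big(-\int_0^\Theta\psi(x)\,d\Theta\Big),\qquad Y=x/r.
$$

This is the nonlocal transformation of [4], and it gives $Y'/Y=w$. The waveforms are therefore exactly the products $x=rY$, where $Y$ is a carrier and $r$ is a non-vanishing solution on $\mathbb R$ of

$$
r'=-r\,\psi\big(rY(\Theta)\big),\qquad r(0)=R. \tag{6}
$$

If $x(0)\neq0$ we normalize $Y(0)=1$. Then $R=x(0)$, and $w(0)$ determines $Y$.

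Let $h$ be a carrier with $h(0)=1$. Near $\Theta=0$ put $g=h^{2m}$ and $G=\int_0^\Theta g$. The difference $v=w-h'/h$ obeys $v'=2m(h'/h)v+mv^2$. With $z=v(0)$, this gives

$$
v=\frac{zg}{1-mzG},\qquad Y_z=h\,(1-mzG)^{-1/m}. \tag{7}
$$

For $m=0$ the last formula is read as $Y_z=he^{z\Theta}$. For $\psi=kx^q$ with $q\geq1$, Eq. (6) is a Bernoulli equation, and

$$
x=\frac{R\,Y}{\big[1+qkR^q\int_0^\Theta Y^q\,d\Theta\big]^{1/q}}. \tag{8}
$$

For a $T$-periodic carrier $Y$, we call $(Y,\psi)$ a *center* if all small solutions of (6) are $T$-periodic. Let $P(R)=r(T)$ be the return map.

**Lemma 1.** *Let $Y$ be a $T$-periodic carrier.*

*(a) If $P(R)=R$ on some interval, then $P$ is the identity on its whole domain and $(Y,\psi)$ is a center.*

*(b) Let $(Y,\psi_0)$ and $(Y,\psi)$ be centers, with $\psi_0(0)=0$ and $\psi=\psi_0+cx^p+O(x^{p+1})$, $c\neq0$, $p\ge0$. Then $\int_0^TY^p\,d\Theta=0$. In particular, $p$ is odd and $Y$ changes sign.*

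*(c) If $Y$ is odd about some point, then $(Y,\psi)$ is a center if and only if $\psi$ is odd.*

*Proof.* (a) The solutions of (6) are ordered, and $r=0$ is one of them. Hence the domain of $P$ is an open interval containing $0$, and $P$ is analytic there.

(b) If $p=0$, the derivative of $P$ at $0$ is $e^{-cT}\ne1$, which is impossible. If $p\ge1$, let $d$ be the difference of the solutions for $\psi$ and $\psi_0$ with the same $R$. Then

$$
d'=O(R)\,d-cR^{p+1}Y^p+O(R^{p+2}).
$$

Thus $0=d(T)=-cR^{p+1}\int_0^TY^p\,d\Theta+O(R^{p+2})$.

(c) Shift time so that $Y$ is odd. The function $\tilde r(\Theta)=r(-\Theta)$ solves (6) with $\tilde\psi(x)=-\psi(-x)$ in place of $\psi$. The solution $r$ is periodic exactly when $r(T/2)=\tilde r(T/2)$. If $\psi$ is odd, then $\tilde r=r$. Otherwise the even analytic function $\psi-\tilde\psi$ has a fixed sign for small $x\ne0$. Comparison then gives $r(T/2)\ne\tilde r(T/2)$ for small $R>0$. ∎

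### 2.2 The admissible deformation parameters

The main observation is that three periodic solutions of (5) determine $g$ and $G$ rationally. These two functions must therefore continue through the zeros of $h$.

**Lemma 2.** *Let (2) be isochronous with period $T$. Then $m\neq0$. There is a carrier $h$, which can be taken from a waveform in the given open set, such that for all small $z$ the carrier $Y_z$ is $T$-periodic and $(Y_z,\psi)$ is a center. Moreover, one of the following holds.*

*(i) $m=-1/n$ for a positive integer $n$, and $Q$ has no poles.*

*(ii) $m>0$, and $g$ continues to an analytic $T$-periodic function of zero mean with $|g|=|h|^{2m}$.*

*Proof.* The open set contains a rectangle in the coordinates $(R,w(0))$, with $R\neq0$.

Suppose that $m=0$. Take two of these waveforms, $x_0$ and $x_1$, with the same $R$. Their functions $w$ differ by a constant $z\neq0$. The ratio

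$$
\frac{x_1}{x_0}=\exp\int_0^\Theta\big[z-\psi(x_1)+\psi(x_0)\big]\,d\Theta
$$

is periodic and equals $1$ at $\Theta=0$. Its derivative is $z$ whenever it equals $1$, so it can cross that level in one direction only. This is a contradiction.

Now let $m\ne0$, and let $h$ belong to a waveform in the rectangle. For all small $z$, the function $v$ in (7) is a difference of two periodic solutions of (5), so it is meromorphic and $T$-periodic on $\mathbb R$. Two distinct non-zero values $z_1,z_2$ give

$$
\frac1{v_1}-\frac1{v_2}=\Big(\frac1{z_1}-\frac1{z_2}\Big)\frac1g,
\qquad mG=\frac1{z_1}-\frac g{v_1}. \tag{9}
$$

Hence $g$ and $G$ continue to meromorphic $T$-periodic functions with $G'=g$ and $g'/g=2mh'/h$. Where $h$ has order $p$, the function $g$ has order $2mp$, and $|g|=|h|^{2m}$ everywhere.

The carrier of a periodic waveform satisfies $h(\Theta+T)=\kappa h(\Theta)$ with $\kappa=\exp\int_0^T\psi(x)\,d\Theta>0$. Since $|g|$ is periodic, $\kappa=1$. The same argument applies to each $Y_z$, and Lemma 1(a) gives the centers. If $m>0$, then $g$ has no poles, and (ii) follows.

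If $m<0$, then $g$ has no zeros. The periodic function $G$ must then have a pole, so $h$ has a zero. Let $p$ be the order of any zero of $h$. Since $g$ is the derivative of a meromorphic function, its pole there has order $-2mp\ge2$. By (7), the order of $Y_{z_1}$ at that point is

$$
p-\frac{2mp+1}{m}=-p-\frac1m.
$$

This order is non-negative, so $-mp\le1$. Therefore $m=-1/p$, and $Y_{z_1}$ does not vanish there. At every point either $h$ or $Y_{z_1}$ is non-zero, so (5) shows that $Q$ has no poles. ∎

*Proof of Theorem 1.* Let (2) be isochronous with $\psi\not\equiv0$. By Lemma 1(b) with $\psi_0=0$, the carrier $h$ changes sign.

In case (i), the substitution $w=ny'/y$ turns (5) into the Hill equation

$$
ny''+Qy=0. \tag{10}
$$

Thus $h=y^n$, and $n$ is odd.

In case (ii), $2mp$ is an integer for the order $p$ of every zero of $h$. Hence $2m=\ell/j$ in lowest terms, and $j$ divides all these orders. Some order $p$ is odd because $h$ changes sign, so $j$ is odd. Some order $\ell p/j$ is odd because $g$ changes sign, so $\ell$ is odd. The real root $\eta=h^{1/j}$ is then analytic, and $g=\eta^\ell$.

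Conversely, every value in (4) occurs in family (I) or in family (III) with $\eta=\cos\Theta$. These families are shown to be isochronous below. ∎

### 2.3 The four families

The case $A_1<1$ needs the following result, which is proved in the Appendix.

**Lemma 3.** *Let $n$ be odd and $Q$ analytic. Let $y$ be a $T$-periodic solution of (10) with two zeros per period, $y(0)=0$ and $y'(0)=1$. If $\psi$ is a polynomial with at least two terms and $(y^n,\psi)$ is a center, then $\psi$ is odd and $Q'(0)=0$.*

*Proof of Theorem 2. Sufficiency.* In (I) and (II), the functions $y^n$ are periodic carriers. They give centers by Lemma 1(c) in (I), and by (8) in (II).

In (III) and (IV), choose the time origin away from the zeros of $h$ and normalize $h(0)=1$. The function $g$, equal to $\eta^\ell$ or $h^q$, has zero mean. So $G$ is periodic, and (7) gives periodic carriers for small $z$. In (III), $G$ is even about the point of symmetry, so $Y_z$ is odd about it and Lemma 1(c) applies. In (IV) we have $q=2m$, and

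$$
\int_0^TY_z^{2m}\,d\Theta=\int_0^T\frac{G'\,d\Theta}{(1-mzG)^2}=0. \tag{11}
$$

By (8), $(Y_z,\psi)$ is a center.

In all four cases $P$ is defined for small $(R,z)$ and is the identity there. This gives an open set of periodic waveforms with two sign changes per period.

*Necessity in case (i).* Here $Y_z=y^n$ with $n$ odd. So (10) has two independent $T$-periodic solutions, and all its solutions are periodic. By Sturm's separation theorem, every non-zero solution has two zeros per period.

The Taylor coefficients of $P(R)-R$ are homogeneous polynomials in $(y(0),y'(0))$. They vanish on an open cone, hence identically. Thus $(y^n,\psi)$ is a center for every non-zero solution $y$.

If $\psi$ is a monomial, Lemma 1(b) gives (II). Otherwise we apply Lemma 3 with the time origin at an arbitrary point, since every point is a zero of some solution of (10). We find that $\psi$ is odd and $Q'\equiv0$. The number of zeros fixes the constant $Q$, which gives (I).

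*Necessity in case (ii).* Here $\psi$ need only be analytic. The carrier $h=\eta^j$ is a profile, and $Q=Q_h$ by (5).

Let $\psi_0$ be the term of degree $2m$ in the Taylor series of $\psi$, with $\psi_0=0$ if there is none. By (8) and (11), $(Y_z,\psi_0)$ is a center. If $\psi=\psi_0$, we have (IV).

Otherwise let $p\ne2m$ be the lowest exponent in $\psi-\psi_0$. By Lemma 1(b), $p$ is odd and

$$
\int_0^Th^p(1-mzG)^{-p/m}\,d\Theta=0
$$

for all small $z$. No coefficient of this binomial series vanishes, because $p/m>0$. Hence $\int_0^Th^pG^i\,d\Theta=0$ for all $i\ge0$. These are moment conditions of the kind familiar from the center problem for Abel equations [10]. By the Weierstrass theorem,

$$
\int_0^Th^p f(G)\,d\Theta=0\qquad\text{for every continuous } f. \tag{12}
$$

Since $G'=\eta^\ell$ has the sign of $h$, the function $G$ has one maximum per period, at $\Theta_1$ say, and one minimum. It is strictly monotone between them. Let $\Theta_-(\gamma)<\Theta_1<\Theta_+(\gamma)$ be the two adjacent solutions of $G=\gamma$. Changing variables in (12) gives

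$$
\int f(\gamma)\Big[\,|h(\Theta_-)|^{p-2m}-|h(\Theta_+)|^{p-2m}\Big]\,d\gamma=0.
$$

The bracket is integrable, so it vanishes almost everywhere. As $p\ne2m$, we get $|h(\Theta_-)|=|h(\Theta_+)|$, and hence $G'(\Theta_-)=-G'(\Theta_+)$. It follows that $\Theta_-+\Theta_+$ is constant, and its value is $2\Theta_1$.

Thus $h$ is odd about $\Theta_1$, first locally and then everywhere by analyticity. Lemma 1(c) shows that $\psi$ is odd, which gives (III). ∎

Family (II) contains non-autonomous oscillators without singular coefficients. Take $\sigma=\Theta+\varepsilon\sin2\Theta$ with $0<|\varepsilon|<1/2$, and

$$
Q=n\Big(\sigma'^2+\frac{\sigma'''}{2\sigma'}-\frac{3\sigma''^2}{4\sigma'^2}\Big). \tag{13}
$$

The solutions of (10) are multiples of $\cos(\sigma-\sigma_0)/\sqrt{\sigma'}$. They change sign under $\Theta\to\Theta+\pi$, so all their odd powers have zero mean. Any analytic $\sigma$ with $\sigma'>0$ and $\sigma(\Theta+\pi)=\sigma(\Theta)+\pi$ has the same property.

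For our choice of $\sigma$, the function $Q$ is not constant. Indeed, a constant would have to equal $n$, whereas $Q(0)-n=4n\varepsilon^2(3+2\varepsilon)/(1+2\varepsilon)$. This oscillator is therefore simply isochronous for every odd monomial, but not for $\psi=x+x^3$.

## 3. THE $A_1$-FAMILY WITH THE TANGENT FREE TERM

We return to (3), for which $h=\cos\Theta$ is a carrier for every $A_1$. In (7) we then have

$$
G=S(\Theta):=\int_0^\Theta\cos^{2m}s\,ds.
$$

Ref. [8] uses only $z=0$. The next theorem lists all values of $z$ that survive the passage through the poles of $Q$.

**Theorem 3.** *Up to constant factors, the carriers for (3) are the following.*

* **(a)** *For $A_1=0$: $\cos(\Theta-\Theta_1)$, with $\Theta_1\in\mathbb R$.*
* **(b)** *For $A_1=1$: $e^{z\Theta}\cos\Theta$, with $z\in\mathbb R$.*
* **(c)** *For $A_1=3/2,5/2,\dots$: $Y_z=(1-mzS)^{-1/m}\cos\Theta$, with $|z|<1/(mS_*)$ and $S_*=(2m-1)!!/(2m)!!$.*
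* **(d)** *For all other $A_1$: only $\cos\Theta$.*

*For any analytic $\psi$, the equation is isochronous if and only if $\psi$ is odd and $A_1\in\{0,3/2,5/2,\dots\}$. The period in $t$ is then $2\pi|\widetilde C|$.*

*Proof.* Case (a) is the harmonic oscillator, so let $m\ne-1$. Let $Y$ be a carrier with $v=Y'/Y+\tan\Theta\not\equiv0$. Then

$$
v'/v=-2m\tan\Theta+mv. \tag{14}
$$

For $m=0$ this gives (b). For $m\ne0$, integration on $(-\pi/2,\pi/2)$ gives

$$
v=-\frac1m\,\frac{S'}{S-c} \tag{15}
$$

with a real constant $c$.

Let $p\ge0$ be the order of $Y$ at a point. The leading terms of (5) give $(p-1)(mp+m+1)=0$ at a pole of $\tan\Theta$, and $p(mp+1)=0$ elsewhere.

Suppose that $p\ne1$ at both $\pi/2$ and $-\pi/2$. Then $p\geq2$ and $-1/3\le m<0$, and $v$ has simple poles at both points. Now $S'$ is integrable, so (15) requires $c=S(\pi/2)$ and $c=S(-\pi/2)$. These two limits differ, which is a contradiction.

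Hence $p=1$ at one of the two points, and $v$ is analytic there. Taking residues in (14) shows that $v$ has order $2m$ at that point. So $2m$ is a positive integer.

For such $m$, the only possible orders are $p=1$ at the poles of $\tan\Theta$ and $p=0$ elsewhere. Thus $v$ is analytic on $\mathbb R$, and by (15) the function $S-c$ has no real zero. If $2m$ is even this is impossible, because $S$ maps $\mathbb R$ onto $\mathbb R$. If $2m$ is odd, $S$ is periodic with range $[-S_*,S_*]$, and we obtain (c) with $z=1/(mc)$.

In case (d), the initial data of the waveforms lie on a curve. Case (b) is not isochronous by Lemma 2. In cases (a) and (c), every carrier is $2\pi$-periodic and odd about its zeros, so Lemmas 2 and 1(c) complete the proof. ∎

For $A_1>1$ we have $v=O(|\cos\Theta|^{2m})$ when $z$ is small. One can therefore change $z$ at a pole of $\tan\Theta$ and still obtain a $C^2$ solution. Two derivatives do not determine the continuation, which is why we work with analytic waveforms.

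### 3.1 Modified Emden oscillators $\psi=kx^q$

Let $k\neq0$, with the factor $\widetilde C$ absorbed in $k$. For every $A_1$, the general solution near $\Theta=0$ with $x(0)\neq0$ is

$$
x=\frac{R\,Y_z(\Theta)}{\big[1+qkR^qJ_z(\Theta)\big]^{1/q}},\qquad
Y_z=\frac{\cos\Theta}{(1-mzS)^{1/m}},\qquad J_z=\int_0^\Theta Y_z^q\,d\Theta. \tag{16}
$$

It contains the two constants $R$ and $z$, and it depends on $A_1$ when $z\ne0$. It is a waveform exactly when $Y_z$ continues to a carrier and the bracket stays positive on $\mathbb R$.

**Odd $q$.** Let $A_1=3/2,5/2,\dots$. The function $J_z$ increases on $[-\pi/2,\pi/2]$ and is even about both endpoints. So (16) is a waveform if and only if

$$
|z|<\frac1{mS_*}\qquad\text{and}\qquad 1+qkR^qJ_z(\pm\pi/2)>0, \tag{17}
$$

and it is then $2\pi$-periodic. The slice $z=0$ gives the waveforms and the regularity bound of [8].

At $A_1=1+q/2$ the friction term in (2) vanishes, and $J_z=S/(1-mzS)$. Setting $a=mz$ and $b=a-qkR^q$, we obtain

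$$
x=\frac{R\cos\Theta}{\big[(1-aS)(1-bS)\big]^{1/q}},\qquad |a|,|b|<\frac{q!!}{(q-1)!!}. \tag{18}
$$

For example, $q=1$ and $A_1=3/2$ give the two-parameter isochronous family

$$
x=\frac{a-b}{k}\,\frac{\cos\Theta}{(1-a\sin\Theta)(1-b\sin\Theta)},\qquad |a|,|b|<1,\quad a\ne b.
$$

The local integrability of the frictionless case is classical, since $|x|^{-m}$ obeys an Ermakov–Pinney equation [11].

**Even $q$.** If $A_1\ne1$, all carriers are periodic by Theorem 3. Then $\int_0^\Theta Y^q$ takes every real value, so the bracket in (8) vanishes somewhere and there is no waveform at all.

The value $A_1=1$ is an exception. Let $k>0$; the case $k<0$ follows by time reversal. For $z>0$, take $Y=e^{z\Theta}\cos\Theta$ and $R^{-q}=qk\int_{-\infty}^0Y^q\,d\Theta$ in (8). This gives

$$
x=\pm\cos\Theta\,\Big[qk\int_0^\infty e^{-qzs}\cos^q(\Theta-s)\,ds\Big]^{-1/q}. \tag{19}
$$

These waveforms are regular and $2\pi$-periodic. Their amplitude tends to $0$ as $z\to0$ and to $\infty$ as $z\to\infty$. For $q=2$,

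$$
x=\pm\cos\Theta\,\Big[\frac k2\Big(\frac1z+\frac{z\cos2\Theta+\sin2\Theta}{1+z^2}\Big)\Big]^{-1/2}.
$$

Each function (19) is also a periodic solution of the negatively damped Emden oscillator with $A_1=0$ and factorization function $kx^q-z$ (see [7, 12]). At $A_1=1$, a single equation has all of them as solutions.

## 4. CONCLUSIONS AND DISCUSSION

The deformation parameter of the extended commutative factorization is subject to an arithmetic selection rule. Whatever the free term, a non-zero factorization function gives isochronism only at the values (4). For polynomial factorization functions, the simply isochronous equations are exactly the families (I)–(IV).

Non-monomial factorization functions impose a time-reversal symmetry. For $A_1<1$ they force the equation to be autonomous. For $A_1>1$ they force the profile to be odd about a point, but leave it otherwise free. Only monomials escape these constraints, through (II) and (IV).

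For the equation of [8], Theorem 3 settles isochronism for every analytic factorization function. The independence of $A_1$ observed there belongs to the slice $z=0$. A second integration constant survives globally at $A_1=0$, at $A_1=1$ and at the half-integers $A_1\ge3/2$. At the half-integers it gives new isochronous waveforms, and at $A_1=1$ it breaks the odd–even dichotomy.

Theorems 1 and 3 need no assumption on the number of sign changes or on polynomiality. Theorem 2 leaves two cases open: waveforms with more than two sign changes per period, and non-polynomial $\psi$ with non-constant $Q$ at $A_1=1-1/n$.

## Appendix

We prove Lemma 3 by following the periodic solutions of (6) to large amplitude. An asymmetry at the zero of $y$ produces a singular term that the rest of the orbit cannot cancel. Time is denoted by $s$, and $K$ denotes positive constants that may change from line to line. By Lemma 1(b), $\psi(0)=0$. Let $N=\deg\psi$.

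**The degree is odd.** Suppose that $N$ is even. After reversing time if necessary, $\psi\ge-K$. Then $r'\le Kr$ for $r>0$, so $P$ is defined for all $R>0$, and it is the identity by Lemma 1(a). Periodicity gives $\min r\ge e^{-KT}R$. Hence $\int_0^T\psi(ry^n)\,ds\to\infty$ as $R\to\infty$. But this integral vanishes on periodic solutions, a contradiction.

So $N\ge3$ is odd. After rescaling $r$, we may write

$$
\psi=x^N+\sum_{i=1}^{N-1}c_ix^i,
$$

where the $c_i$ are not all zero.

**Matching the two half-orbits.** Let $s_1$ be the zero of $y$ in $(0,T)$. Put

$$
\tilde y(s)=-y(-s),\qquad \tilde\psi(x)=-\psi(-x),\qquad \tilde r(s)=r(-s).
$$

Then $\tilde r$ solves (6) for $(\tilde y^n,\tilde\psi)$, and $\tilde\psi$ has coefficients $\tilde c_i=(-1)^{i+1}c_i$.

Both $\psi$ and $\tilde\psi$ are bounded below for $x\ge0$. So positive solutions $r$ and $\tilde r$ exist up to $s_1$ and $T-s_1$, respectively. The center condition and analyticity in $R$ give

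$$
r(s_1)=\tilde r(T-s_1)\qquad\text{for all }R>0. \tag{A1}
$$

Define

$$
M=nN,\qquad \nu=\frac1{M+1}\le\frac14,\qquad a_i=1-\frac iN\in(0,1),
$$

$$
u=r^{-N},\qquad \epsilon=R^{-N},\qquad \tau=N\int_0^sy^M\,ds.
$$

Equation (6) becomes

$$
\frac{du}{d\tau}=1+F(\tau,u),\qquad F=\sum_{i=1}^{N-1}c_i\,y^{-Ma_i}u^{a_i},\qquad u(0)=\epsilon. \tag{A2}
$$

The same construction with $\tilde y$ and $\tilde c_i$ gives $\tilde F$ and $\tilde u$. From now on $y$ and $\tilde y$ are regarded as functions of their respective variables $\tau$. We also set

$$
U=\frac{\partial u}{\partial\epsilon}=\exp\int_0^\tau F_u\,d\tau,
$$

and define $\tilde U$ likewise.

Fix a small $\tau_0>0$. The evolution of $u$ from $\tau_0$ to the end of the half-orbit is an analytic map $\Lambda$ on $(0,\infty)$ with positive derivative, and it does not depend on $\epsilon$. Let $\tilde\Lambda$ be the corresponding map for $\tilde u$. Then (A1) reads $\Lambda(u(\tau_0))=\tilde\Lambda(\tilde u(\tau_0))$. Differentiate in $\epsilon$, take logarithms, and differentiate again:

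$$
\mathcal D(\epsilon):=\int_0^{\tau_0}\big[F_{uu}(\tau,u)\,U-\tilde F_{uu}(\tau,\tilde u)\,\tilde U\big]\,d\tau
=\Big[\frac{\tilde\Lambda_{uu}}{\tilde\Lambda_u}\,\tilde U-\frac{\Lambda_{uu}}{\Lambda_u}\,U\Big]_{\tau=\tau_0}. \tag{A3}
$$

**Boundedness of $\mathcal D$.** Put $\Delta=\epsilon+\tau$ and $\mu=\nu/N$. Since $y$ is asymptotic to a multiple of $\tau^\nu$, the factor $y^{-Ma_i}$ is of order $\tau^{(\nu-1)a_i}$. We also have $\Delta^{a_i-1}\le\tau^{a_i-1}$ and $\nu a_i\ge\mu$. Hence, for $\Delta/2\le u\le2\Delta$,

$$
|\partial_u^{\,l}F|+|\partial_u^{\,l}\tilde F|\le K\tau^{\mu-1}\Delta^{1-l},\qquad 0\le l\le3. \tag{A4}
$$

While $u$ stays in this band, (A2) gives $|u-\Delta|\le K\tau^\mu\Delta$. If $\tau_0$ is small enough, $u$ therefore never leaves the band for $\tau\le\tau_0$. The same holds for $\tilde u$. Uniformly in $\epsilon$,

$$
u,\ \tilde u=\Delta\big(1+O(\tau^\mu)\big),\qquad U,\ \tilde U=1+O(\tau^\mu). \tag{A5}
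$$

As $\epsilon\to0$, the values $u(\tau_0)$ and $\tilde u(\tau_0)$ remain in a compact subset of $(0,\infty)$. By (A3), $\mathcal D(\epsilon)$ stays bounded.

**The leading asymmetry.** Equation (10) gives

$$
y=s\big(1+y_2s^2+y_3s^3+O(s^4)\big),\qquad y_2=-\frac{Q(0)}{6n},\qquad y_3=-\frac{Q'(0)}{12n}.
$$

With $\xi=\big((M+1)\tau/N\big)^\nu$, we find

$$
\xi=s\Big(1+\frac{My_2}{M+3}s^2+\frac{My_3}{M+4}s^3+O(s^4)\Big),
$$

and therefore

$$
y=\xi\Big(1+\frac{3y_2}{M+3}\xi^2+\frac{4y_3}{M+4}\xi^3+O(\xi^4)\Big).
$$

The expansion of $\tilde y$ is the same with $y_3$ replaced by $-y_3$. Consequently

$$
E:=F-\tilde F=\sum_{i=1}^{N-1}\big(\kappa_i+o(1)\big)\,\tau^{\beta_i-a_i}u^{a_i}, \tag{A6}
$$

where the $o(1)$ terms depend only on $\tau$ and vanish when $c_i=0$. The exponents and coefficients are as follows.

* For even $i$: $\beta_i=\nu a_i$, and $\kappa_i$ is a non-zero multiple of $c_i$.
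* For odd $i$: $\beta_i=\nu(a_i+3)$, and $\kappa_i$ is a non-zero multiple of $c_i\,Q'(0)$.

The $\beta_i$ are distinct. They lie in $(0,\nu)$ for even $i$, and in $(3\nu,4\nu)\subset(0,1)$ for odd $i$.

Suppose now that $\psi$ is not odd or that $Q'(0)\ne0$. Then some $\kappa_i$ is non-zero. Among the indices with $c_i\neq0$, the one with the smallest $\beta_i$ has $\kappa_i\ne0$. Denote its data by $\kappa$, $\beta$ and $a$. In the band $\Delta/2\le u\le2\Delta$,

$$
|\partial_u^{\,l}E|\le K\tau^{\beta-1}\Delta^{1-l},\qquad 0\le l\le2. \tag{A7}
$$

**Unboundedness of $\mathcal D$.** By (A4) and (A7),

$$
\Big|\frac{d(u-\tilde u)}{d\tau}\Big|\le K\tau^{\beta-1}\Delta+K\tau^{\mu-1}|u-\tilde u|.
$$

Gronwall's inequality gives $|u-\tilde u|\le K\tau^\beta\Delta$. The exponential formulas for $U$ and $\tilde U$ then give $|U-\tilde U|\le K\tau^\beta$. Using (A4) again, the integrand in (A3) equals

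$$
E_{uu}(\tau,u)\,U+O\big(\tau^{\beta+\mu-1}\Delta^{-1}\big).
$$

Substitute $\tau=\epsilon\lambda$ in (A3) and multiply by $\epsilon^{1-\beta}$. The new integrand is bounded by $K\lambda^{\beta-1}/(1+\lambda)$, which is integrable on $(0,\infty)$ because $0<\beta<1$. By (A5), (A6) and dominated convergence,

$$
\lim_{\epsilon\to0}\epsilon^{1-\beta}\,\mathcal D(\epsilon)
=\kappa\,a(a-1)\int_0^\infty\lambda^{\beta-a}(1+\lambda)^{a-2}\,d\lambda\ne0.
$$

Since $\beta<1$, this contradicts the boundedness of $\mathcal D$. Hence $\psi$ is odd and $Q'(0)=0$. ∎

## References

[1] F. Calogero, *Isochronous Systems* (Oxford University Press, 2008).

[2] M. Sabatini, On the period function of Liénard systems, J. Differential Equations **152**, 467 (1999); corrigendum, **255**, 759 (2013).

[3] V. K. Chandrasekar, M. Senthilvelan and M. Lakshmanan, Unusual Liénard-type nonlinear oscillator, Phys. Rev. E **72**, 066203 (2005).

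[4] V. K. Chandrasekar, M. Senthilvelan, A. Kundu and M. Lakshmanan, A nonlocal connection between certain linear and nonlinear ordinary differential equations/oscillators, J. Phys. A **39**, 9743 (2006).

[5] R. Iacono and F. Russo, Class of solvable nonlinear oscillators with isochronous orbits, Phys. Rev. E **83**, 027601 (2011).

[6] G. González, O. Cornejo-Pérez, J. de la Cruz and H. C. Rosu, Isochronous waveforms of Liénard equations via commutative factorization, arXiv:2404.08659.

[7] J. de la Cruz and H. C. Rosu, Odd-even dichotomy in the waveforms of modified Emden oscillators of arbitrary integer power, arXiv:2608.09008.

[8] J. de la Cruz, H. C. Rosu, G. González and O. Cornejo-Pérez, A family of non-autonomous hybrid Liénard oscillators based on a parametrically extended commutative factorization, arXiv:2608.13828.

[9] G. González, Commutative factorization of nonlinear second-order differential equations: theory and applications, arXiv:2609.06932.

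[10] F. Pakovich, Solution of the parametric center problem for the Abel differential equation, arXiv:1407.0150.

[11] E. Pinney, The nonlinear differential equation $y''+p(x)y+cy^{-3}=0$, Proc. Amer. Math. Soc. **1**, 681 (1950).

[12] R. A. Smith, A simple non-linear oscillation, J. London Math. Soc. **36**, 33 (1961).
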